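# The Chow ring of the space of rational normal curves, from one lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pandharipande's presentation of the integral Chow ring of the Hilbert scheme of rational normal curves, in every degree and with his generators. It rests on one lemma: on the space of isomorphisms $E\to F$ in a transitive linear family, the only new relation in the Chow ring is $c(E)=c(F)$. Applied to symmetric matrices, the lemma computes the Chow rings of the orthogonal groups. Applied to all matrices, it computes the Chow ring of the Hilbert scheme, for both parities of the degree at once.

## 1. Introduction

We work over $\mathbb C$. Chow rings have integer coefficients, and projective bundles parametrize lines.

### The theorems

Let $H(d)$ be the Hilbert scheme of rational normal curves in $\mathbb P^d$, for $d\ge1$. It is a smooth variety. Put $V=\mathbb C^2$, $n=\lceil d/2\rceil$, and
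$$U=\operatorname{Isom}(\operatorname{Sym}^dV,\mathbb C^{d+1}).$$
A point $u\in U$ is a basis $(u_0,\dots,u_d)$ of the binary forms of degree $d$. It determines the curve $\{[u(v^d)]:0\ne v\in V\}$, which gives a map $U\to H(d)$.

The generators of $A^*(H(d))$ are defined using two principal bundles, both of which are recovered in §5.

* If $d=2n$, then $U/\mathbb G_m\to H(d)$ is a principal $PGL(V)$-bundle. Let $S$ be the rank 3 bundle associated with $\operatorname{Sym}^2V\otimes(\det V)^{-1}$. Let $\mathcal H$ be the class of the divisor of curves meeting a fixed linear space of codimension 2, and put $\mathcal L=n\mathcal H$.
* If $d=2n-1$, fix a basis of $\operatorname{Sym}^dV$ and let $Y=\{u\in U:\det u=1\}$. Then $Y\to H(d)$ is a principal bundle for $SL(V,n)=\{g\in GL(V):(\det g)^n=1\}$. Let $S$ be the rank 2 bundle associated with $V$.

Write $c_i=c_i(S)$. The Chern classes of $\operatorname{Sym}^jS$ are read as the usual universal polynomials in the $c_i$, and $\operatorname{Sym}^{-1}S=0$.

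**Theorem A** (Pandharipande [P1, Theorems 1 and 2]).

1. *If $d=2n$, then*
$$A^*(H(d))=\mathbb Z[c_1,c_2,c_3,\mathcal L]/(c_1,\,2c_3,\,\alpha_1,\dots,\alpha_{d+1}),$$
*where $\alpha_i$ is the degree $i$ part of*
$$\frac{(1+\mathcal L)^{d+1}\,c(\operatorname{Sym}^{n-2}S)}{c(\operatorname{Sym}^nS)}.$$
2. *If $d=2n-1$, then*
$$A^*(H(d))=\mathbb Z[c_1,c_2]/\big(nc_1,\;c_1(\operatorname{Sym}^dS),\dots,c_{d+1}(\operatorname{Sym}^dS)\big).$$

The even case depends on the Chow ring of the classifying space of $PGL_2=SO_3$. We prove this too, in the generality of [P1].

**Theorem B** (Totaro [T]; Pandharipande [P1, Theorem 3], [P2]). *Let $c_i$ be the Chern classes of the standard representation. Then*
$$A^*_{O_r}=\mathbb Z[c_1,\dots,c_r]/(2c_i: i\text{ odd}),$$
*and $A^*_{SO_r}=A^*_{O_r}/(c_1)$ when $r$ is odd.*

### Previous proofs

The proof in [P1] computes four ideals of degeneracy loci by Segre class calculations, in the spirit of Pragacz [Pr]. It reaches $SO_{2k+1}$ through a projective bundle of quadrics and a $\mathbb G_m$-bundle, which it identifies by a Picard group computation. It then treats even and odd $d$ by different quotient constructions, supported by geometric invariant theory. Two projective bundle relations have to be shown to be redundant along the way.

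I know of no other written proof of Theorem A, but a shorter one can be assembled from later work. It uses the description of $GL_2/\mu_d$ by Arsie and Vistoli [AV, §4] and two separate computations.

* **Homogeneous spaces.** Totaro [T, Proposition 14.2] shows that $A^*(GL_N/G)$ is the quotient of $A^*_G$ by the Chern classes of the representation $G\subset GL_N$.
* **The ring $A^*_{SO_3}$.** One approach finds generators first and then proves separately that the evident relations are complete. Totaro [T] does this by comparison with topology. Molina Rojas and Vistoli [MV] do it by restriction to a maximal torus and a finite subgroup. Another approach, given by Cavalieri and Fulghesu [CF, §2.3], removes the singular conics. It uses a computation with torus weights and a theorem of Fulghesu and Vistoli [FV, Theorem 4.5], which extracts generators of the ideal from push-forwards by induction.

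### What is new

The theorems are known; the contribution is the proof. The Lemma of §3 shows that the two computations above are the same computation. Both depend only on a property of a linear space of matrices: any nonzero vector can be sent to any vector. I have not found the lemma in this form in the literature.

The lemma gives generators and a complete set of relations together. One inclusion of ideals holds because isomorphic bundles have equal Chern classes, and the other follows from the projection formula. So no push-forward has to be evaluated, and no separate completeness argument is needed. The proof uses no Segre classes, stratification, reduction to a torus, detection on subgroups, topology or geometric invariant theory. Both parts of Theorem A come from the single formula (2) below.

Three ideas are borrowed. The incidence variety of kernel lines is the classical one, also used in [P1]. Subtracting the Chern relation of a projective bundle from the class of an incidence variety appears, for singular hypersurfaces, in [FV]. The groups in §5 are those of [AV]. No result of these papers is assumed.

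## 2. Standard facts

From ordinary intersection theory we use the localization sequence, homotopy invariance for vector bundles, the compatibility of flat pull-back with proper push-forward, and the formal properties of Chern classes [F, Chapters 1–3]. In particular, the class of a subbundle $K$ in the total space of a vector bundle $N$ is the top Chern class of $N/K$.

We also use the equivariant Chow ring of a smooth variety $Z$ with an action of a linear algebraic group $G$ [T, §1], [EG]. It is defined by
$$A^i_G(Z)=A^i\big((Z\times\Omega)/G\big).$$
Here $\Omega$ is an invariant open subset of a representation, with complement of codimension greater than $i$, such that $\Omega\to\Omega/G$ is a principal bundle over a smooth variety. Put $A^*_G=A^*_G(\mathrm{pt})$. We need three basic properties, all compatible with Chern classes of representations (see [EG], [T], or the account in [MV]).

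* **(E1)** If $Z\to B$ is a principal $G$-bundle, then $A_G^*(Z)=A^*(B)$.
* **(E2)** $A^*_G$ is contravariant in $G$, and $A^*_G(G/G')=A^*_{G'}$ for a closed subgroup $G'$.
* **(E3)** $A^*_{GL_r}=\mathbb Z[c_1,\dots,c_r]$ and $A^*_{G\times\mathbb G_m}=A^*_G[\lambda]$, where $\lambda$ is the first Chern class of the standard character of $\mathbb G_m$.

Property (E3) restates the Chow rings of Grassmannians and of products with projective space.

For elements $a,b$ of a graded ring, we write $(a=b)$ for the ideal generated by the homogeneous components of $a-b$.

## 3. The lemma

A linear space $M$ of maps $E\to F$ between vector spaces is *transitive* if $Mv=F$ for every nonzero $v\in E$. We need two examples.

* The space of all maps $E\to F$ is transitive.
* The space of symmetric maps $E\to E^*$ is transitive. Indeed, take $v$ as the first basis vector; the first column of a symmetric matrix is arbitrary.

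**Lemma.** *Let $E$ and $F$ be vector bundles of the same rank $r\geq1$ on a smooth variety $X$. Let $M\subset\operatorname{Hom}(E,F)$ be a subbundle with transitive fibres, and let $M^\circ\subset M$ be the open set of isomorphisms. Then pull-back induces an isomorphism*
$$A^*(X)/\big(c(E)=c(F)\big)\;\cong\;A^*(M^\circ).$$

*Proof.* We identify the Chow ring of a vector bundle with that of its base. By localization, $A^*(X)=A^*(M)\to A^*(M^\circ)$ is onto, and its kernel is spanned by the classes of closed subvarieties $Z\subset M\setminus M^\circ$. The kernel contains the ideal $I=(c(E)=c(F))$, because $E$ and $F$ are isomorphic over $M^\circ$. It remains to show that each such class $[Z]$ lies in $I$.

Let $p:\mathbb P(E)\to X$ be the projection and put $h=c_1(\mathcal O(1))$. Restricting maps to the tautological line gives a bundle map $p^*M\to F(1)$, which is surjective by transitivity. Its kernel is therefore a subbundle
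$$K=\{(\varphi,\ell):\varphi(\ell)=0\}\subset p^*M=M\times_X\mathbb P(E),$$
of class $c_r(F(1))$.

At the generic point of $Z$, the map $\varphi$ is a singular matrix over the field $\mathbb C(Z)$, so it has a nonzero kernel vector over that field. The closure of the resulting point of $K$ is a subvariety $Z'$ that maps birationally onto $Z$.

Every class on $K$ is pulled back from $\mathbb P(E)$. So the class of $Z'$ in $p^*M$ is $c_r(F(1))\,a$ for some $a\in A^*(\mathbb P(E))$. Also $c_r(E(1))=0$, since $E(1)$ has a nowhere vanishing section. Pushing forward to $M$ and using the projection formula, we get
$$[Z]=p_*\Big(\big(c_r(F(1))-c_r(E(1))\big)\,a\Big)=\sum_{i=1}^r\big(c_i(F)-c_i(E)\big)\,p_*(h^{r-i}a)\in I.\qquad\blacksquare$$

Now let $E$ and $F$ be representations of $G$ of the same dimension, and let $M\subset\operatorname{Hom}(E,F)$ be a $G$-stable transitive subspace. Applying the lemma to the associated bundles on each $X=\Omega/G$ gives
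$$A^*_G(M^\circ)=A^*_G/\big(c(E)=c(F)\big).\tag{1}$$

## 4. Symmetric matrices: proof of Theorem B

Let $G=GL_r$, let $E$ be its standard representation, and let $M$ be the space of symmetric maps $E\to E^*$. Then $M^\circ=GL_r/O_r$. By (E2), (1) and (E3),
$$A^*_{O_r}=\mathbb Z[c_1,\dots,c_r]/\big(c(E)=c(E^*)\big)=\mathbb Z[c_1,\dots,c_r]/(2c_i:i\text{ odd}).$$

Let $r$ be odd. Since $\det E$ is trivial on $SO_r$, restriction gives a map $A^*_{O_r}/(c_1)\to A^*_{SO_r}$. The homomorphism
$$\sigma:O_r\to SO_r,\qquad g\mapsto(\det g)\,g,$$
gives a map in the other direction. The composite on $A^*_{SO_r}$ is the identity, because $\sigma$ is the identity on $SO_r$. The other composite sends the generator $c_i(E)$ to $c_i(E\otimes\det E)$, which equals $c_i(E)$ modulo $c_1$. So the two maps are inverse to each other. $\blacksquare$

## 5. All matrices: proof of Theorem A

### One formula for both parities

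Define a group $G$, a representation $W$ and a character $\Lambda$ as follows.

| | $G$ | $W$ | $\Lambda$ |
|---|---|---|---|
| $d=2n-1$ | $GL(V)$ | $\operatorname{Sym}^dV$ | $(\det V)^n$ |
| $d=2n$ | $PGL(V)\times\mathbb G_m$ | $\operatorname{Sym}^dV\otimes(\det V)^{-n}$ | standard character of $\mathbb G_m$ |

The underlying vector space of $W$ is $\operatorname{Sym}^dV$. So $G$ acts on
$$U=\operatorname{Isom}\big(W,\Lambda^{\oplus(d+1)}\big)$$
by $g\cdot u=u\circ\theta(g)^{-1}$, where $\theta$ is the representation $W\otimes\Lambda^{-1}$.

We claim that $U\to H(d)$ is a principal $G$-bundle. Let $\Gamma\subset GL(\operatorname{Sym}^dV)$ be the stabilizer of the curve $C=\{[v^d]\}$. All rational normal curves are projectively equivalent, so $U/\Gamma\to H(d)$ is a bijective morphism of smooth complex varieties, hence an isomorphism.

A linear map fixing $C$ pointwise is a scalar, because $C$ is irreducible and spans the ambient space. Thus $\Gamma$, like $G$, is an extension of $\operatorname{Aut}(C)=PGL(V)$ by $\mathbb G_m$. In both rows of the table, $\theta:G\to\Gamma$ induces the identity on $PGL(V)$ and $t\mapsto t^{-1}$ on $\mathbb G_m$. So $\theta$ is an isomorphism, which proves the claim.

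Put $\lambda=c_1(\Lambda)$. By (E1), and by (1) for the space of all maps $W\to\Lambda^{\oplus(d+1)}$,
$$\boxed{\,A^*(H(d))=A^*_G\big/\big(c(W)=(1+\lambda)^{d+1}\big).\,}\tag{2}$$
It remains to express (2) in the notation of Theorem A.

### Odd degree

Here $\det W=(\det V)^{d(d+1)/2}=\Lambda^d$, so $\det(g\cdot u)=\Lambda(g)\det u$. Hence $Y$ is a reduction of the principal bundle $U$ to $\ker\Lambda=SL(V,n)$. In particular, $S$ is also the bundle associated with $U$ and $V$.

By (E3), $A^*_G=\mathbb Z[c_1,c_2]$. The degree one relation in (2) is $d\lambda=(d+1)\lambda$, that is, $\lambda=nc_1=0$. Given this, the relations in (2) say exactly that $c(\operatorname{Sym}^dS)=1$. This proves part 2.

### Even degree

The factor $\mathbb G_m$ acts on $U$ by scaling, so $U/\mathbb G_m\to H(d)$ is the principal $PGL(V)$-bundle of §1. The representation $S=\operatorname{Sym}^2V\otimes(\det V)^{-1}$ identifies $PGL(V)$ with $SO_3$. By Theorem B and (E3),
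$$A^*_G=\mathbb Z[c_1,c_2,c_3,\lambda]/(c_1,2c_3).$$

Let $q\in\operatorname{Sym}^2S$ be the invariant equation of the Veronese conic. Restricting forms of degree $n$ to this conic gives an exact sequence of representations
$$0\to\operatorname{Sym}^{n-2}S\xrightarrow{\;q\;}\operatorname{Sym}^nS\to W\to0.$$
Both $c(W)$ and $(1+\lambda)^{d+1}$ have constant term 1 and no terms of degree above $d+1$. So equating them amounts to killing the terms of degrees $1,\dots,d+1$ in
$$\frac{(1+\lambda)^{d+1}}{c(W)}=\frac{(1+\lambda)^{d+1}\,c(\operatorname{Sym}^{n-2}S)}{c(\operatorname{Sym}^nS)}.$$

Finally we check that $\lambda=\mathcal L$. The curve of $u$ meets the linear space $x_0=x_1=0$ exactly when the resultant $\operatorname{Res}(u_0,u_1)$ vanishes. The resultant is irreducible, $SL(V)$-invariant and homogeneous of degree $2d$. It therefore descends to a section of $\Lambda^{2d}$ on $H(d)$ with reduced zero divisor, and $\mathcal H=2d\lambda$. Since $c_1(W)=0$, the degree one relation in (2) is $(d+1)\lambda=0$. Hence
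$$\mathcal L=n\mathcal H=d^2\lambda=\lambda.$$
This proves part 1. $\blacksquare$

## 6. Two further consequences

Neither of the following is needed above. They are other known results that follow at once from the lemma.

**Totaro's formula.** Let $G\subset GL(E)$ be a closed subgroup. Take $F$ trivial and $M=\operatorname{Hom}(E,F)$ in (1). With (E1), this gives
$$A^*(GL(E)/G)=A^*_G/\big(c(E)=1\big),$$
the formula of [T] recalled in §1.

**Orthogonal similitudes.** Let $E$ and $\Lambda$ be the standard representations of the two factors of $GL_r\times\mathbb G_m$. This group acts transitively on the symmetric isomorphisms $E\to E^*\otimes\Lambda$, with stabilizer the group $GO_r$ of orthogonal similitudes. So (1), (E2) and (E3) give
$$A^*_{GO_r}=\mathbb Z[c_1,\dots,c_r,\lambda]/\big(c(E)=c(E^*\otimes\Lambda)\big).$$
For even $r$ this is, over $\mathbb C$, the main theorem of Bhaumik [B]. It is proved there from Theorem B by an analysis of the torsion subgroup.
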